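\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem{notation}[thm]{Notation}
\newtheorem{defns}[thm]{Definitions}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\ch}{char}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\si}{\sigma}

\title{Geometric representation in pseudo-finite fields, without valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Beyarslan and Chatzidakis that
$\aut(\acl(A)/A)$ is abelian when $A$ is a definably closed subfield of a
pseudo-finite field and contains an elementary substructure. The proof covers
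their extension to bounded PAC fields, and their conclusions on the
characteristic and on roots of unity. It uses Kummer theory and points on
Fermat curves in place of Henselian valuations.
\end{abstract}

\section*{Introduction}

Let $A$ be a definably closed subfield of a field $F$, containing an
elementary substructure of $F$. The group $G=\aut(\acl(A)/A)$ measures how far
$A$ is from being algebraically closed in the model-theoretic sense. Which
groups occur when $F$ is pseudo-finite? Beyarslan and Hrushovski \cite{BH}
asked this question and suggested that they might all be abelian. Beyarslan
and Chatzidakis \cite{BC} proved that they are. We give new proofs of the two
main results of \cite{BC}, Theorems 1.7 and 1.8 there. With $A$ and $G$ as
above, and $G(F)$ the absolute Galois group of $F$, they read as follows.

\medskip\noindent
{\bf Theorem \ref{thm1}.} {\em If $F$ is bounded and the prime $p$ divides both
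$\#G$ and $\#G(F)$, then $p\neq\ch(F)$ and $\mu_{p^\infty}\subset F(\zeta_p)$.}

\medskip\noindent
{\bf Theorem \ref{thm2}.} {\em Suppose that $F$ is pseudo-finite, or that $F$ is
bounded and PAC and every prime divisor of $\#G$ divides $\#G(F)$. Then $G$ is
abelian, and each prime $p$ dividing $\#G$ satisfies $p\neq\ch(F)$ and
$\mu_{p^\infty}\subset F$.}

\medskip
The proof in \cite{BC}, the only earlier one we know, starts from the
decomposition $G(A)\simeq G\times G(F)$. It then applies Koenigsmann's theorem
\cite[Theorem 3.3]{K}, which produces a Henselian valuation from such a
decomposition, and ends with ramification theory. We keep the first step and
replace the other two by a direct computation. An element of $G$ defines a
Kummer character $u$. Using a point on a Fermat curve, we show that
$u(x+y)\in\{u(x),u(y)\}$ whenever $u(x)\neq u(y)$ (Lemma \ref{key}). A look at
one minimal polynomial then shows that every non-trivial $p$-element of $G$
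moves a radical of an element of $A$, and Theorem \ref{thm2} follows.

Apart from textbook Galois theory and model theory, the only result we quote is
that algebraic extensions of PAC fields are PAC, which \cite{BC} also uses.
Several of the ideas have precedents in \cite{BH}, \cite{BT} and \cite{T}; see
\ref{sources}.

\section{The results}

\begin{notation}
We work in the language of rings, and compute $\dcl$ and $\acl$ in $F$. For
$A\subseteq C\subseteq F$, $\aut(C/A)$ is the group of permutations of $C$ that
are elementary over $A$. For a field $L$ we write $L^s$ for its separable
closure and $G(L)=\gal(L^s/L)$. Separable closures of subfields of $F$ are
taken inside $F^s$. If $\tau\in G(A)$, then $\fix(\tau)$ is its fixed field in
$A^s$. For a prime $p\neq\ch(F)$, $\zeta_p$ is a primitive $p$-th root of
unity, and $\mu_{p^\infty}$ is the group of roots of unity of $p$-power order.
\end{notation}

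\begin{defns}\mbox{}
\begin{enumerate}
\item A prime $p$ {\em divides} $\#H$, for $H$ profinite, if it divides the
order of a finite continuous quotient of $H$. A {\em $p$-element} of $H$ is an
element lying in a pro-$p$ subgroup.
\item A field is {\em bounded} if it has finitely many separable extensions of
each finite degree. It is {\em PAC} if all absolutely irreducible varieties
over it have rational points.
\item A {\em pseudo-finite} field is a perfect PAC field $F$ with
$G(F)\simeq\hat{\mathbb Z}$. Such a field is bounded, and all primes divide
$\#G(F)$.
\end{enumerate}
\end{defns}

\begin{para}{\bf Standard facts.}

\smallskip\noindent
{\bf Fact 1} (Sylow). {\em A prime $p$ divides $\#H$ if and only if $H$ has a
non-trivial $p$-element. Continuous epimorphisms of profinite groups map Sylow
$p$-subgroups onto Sylow $p$-subgroups.}

\smallskip\noindent
{\bf Fact 2} (Artin--Schreier, Kummer). {\em Let $L'/L$ be cyclic of prime
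degree $p$, with group generated by $\rho$. If $\ch(L)=p$, there is
$\alpha\in L'$ with $\rho\alpha=\alpha+1$. If $\ch(L)\neq p$ and
$\zeta_p\in L$, there is $\alpha\in L'$ with $\alpha^p\in L$ and
$\rho\alpha\neq\alpha$.}

\smallskip\noindent
{\bf Fact 3} (\cite[Corollary 11.2.5]{FJ}). {\em If $L$ is PAC and $L'/L$ is
algebraic, then $L'$ is PAC.}
\end{para}

\begin{para}\label{setting}{\bf The setting.}
From now on $F$ is bounded, $F_0\prec F$, and
$F_0\subseteq A=\dcl(A)\subseteq F$. We put $B=\acl(A)$ and $G=\aut(B/A)$. The
first lemma is the reduction made in \cite[1.3--1.5]{BC}; we include its proof.
\end{para}

\begin{lem}\label{product}
The extension $B/A$ is Galois with group $G$. Let $N=\gal(A^s/AF_0^s)$ and
$\Gamma=\gal(A^s/B)$. Then $G(A)=N\times\Gamma$, and restriction gives
isomorphisms $N\simeq G$ and $G(F)\simeq\Gamma\simeq G(F_0)$.
\end{lem}

\begin{proof}
The elements of $G$ are the restrictions to $B$ of the $A$-automorphisms of a
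sufficiently saturated and homogeneous elementary extension of $F$. So $G$ acts
on the field $B$ with finite orbits and with fixed field $\dcl(A)=A$. Hence
$B/A$ is Galois, and $B=A^s\cap F$. Being elementary is a condition on finite
tuples, so $G$ is closed in $\gal(B/A)$, and therefore equal to it.

Fix $d$. By boundedness there are monic irreducible separable polynomials
$f_1,\dots,f_r\in F[X]$ of degree $d$ such that every such polynomial has a
root in some $F[X]/(f_i)$. This is a first-order property of the coefficients
of the $f_i$, so they can be chosen in $F_0$. Thus $F^s=FF_0^s$. Since also
$F\cap F_0^s=F_0$, the restriction $G(F)\to G(F_0)$ is bijective. It factors
through $G(F)\to\Gamma$, which is onto because $A^s\cap F=B$. So both
$G(F)\to\Gamma$ and $\Gamma\to G(F_0)$ are bijective. The normal subgroup
$\Gamma$ is then a complement to the kernel $N$ of $G(A)\to G(F_0)$. This gives
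$G(A)=N\times\Gamma$ and $N\simeq G(A)/\Gamma=G$.
\end{proof}

\begin{para}{\bf Kummer characters.}
Let $p\neq\ch(F)$ be a prime. The letter $n$ will range over the powers of $p$.
Choose primitive $n$-th roots of unity $\zeta_n$ with $\zeta_{pn}^p=\zeta_n$,
and define $\chi:G(A)\to\Zp^\times$ by $\rho\zeta_n=\zeta_n^{\chi(\rho)}$. Note
that $\chi(N)=1$. If $\chi(\tau)=1$ and $x\in\fix(\tau)^\times$, define
$\kappa_\tau(x)\in\Zp$ by
\[
\tau\xi=\zeta_n^{\kappa_\tau(x)}\,\xi\qquad\text{whenever }\xi^n=x .
\]
The quotient $\tau\xi/\xi$ does not depend on the choice of $\xi$, because
$\tau$ fixes $\zeta_n$. We use three rules.
\begin{itemize}
\item[(K1)] $\kappa_\tau:\fix(\tau)^\times\to\Zp$ is a homomorphism. In
particular $\kappa_\tau(-1)=0$.
\item[(K2)] $\kappa_{\tau\tau'}(x)=\kappa_\tau(x)+\kappa_{\tau'}(x)$ when the
right-hand side is defined.
\item[(K3)] If $\rho\in G(A)$ commutes with $\tau$, then
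$\kappa_\tau(\rho x)=\chi(\rho)\,\kappa_\tau(x)$.
\end{itemize}
The first two are immediate. For the third, apply $\rho$ to the defining
equation.
\end{para}

\begin{lem}\label{pair}
Let $p$ be a prime, and let $g\in N$ and $\si\in\Gamma$ be non-trivial
$p$-elements. Put $K=\fix(g)\cap\fix(\si)$ and $k=K\cap F_0^s$. Then
$p\neq\ch(F)$ and $\chi(\si)=1$. Moreover, there are $t\in K^\times$ and
$b\in k^\times$ such that $\kappa_g(t)$ and $\kappa_\si(b)$ are units of $\Zp$.
\end{lem}

\begin{proof}
By Lemma \ref{product}, $g$ and $\si$ commute, $g$ acts non-trivially on
$B\subseteq\fix(\si)$, and $\si$ acts non-trivially on
$F_0^s\subseteq\fix(g)$. So $\fix(\si)/K$ and $F_0^s/k$ are Galois, with
non-trivial pro-$p$ groups topologically generated by $g$ and by $\si$
respectively. Each has a cyclic subextension of degree $p$, to which we apply
Fact 2.

Suppose that $p=\ch(F)$. Take $\alpha\in\fix(\si)$ with $g\alpha=\alpha+1$, and
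$\beta\in F_0^s$ with $\si\beta=\beta+1$. Then $c=\beta^p-\beta$ lies in $k$.
Let $\eta\in A^s$ satisfy $\eta^p-\eta=c\alpha$. Since $\si(c\alpha)=c\alpha$
and $g(c\alpha)=c\alpha+c$, there are $i,j\in\mathbb F_p$ with
$\si\eta=\eta+i$ and $g\eta=\eta+\beta+j$. Then $\si g\eta=g\si\eta+1$, a
contradiction.

So $p\neq\ch(F)$. A $p$-element fixes $\zeta_p$, since $\mathbb F_p^\times$ has
order $p-1$; hence $\zeta_p\in k$. Fact 2 gives $t\in K^\times$ with a $p$-th
root moved by $g$, and $b\in k^\times$ with a $p$-th root moved by $\si$. Thus
$\kappa_g(t)$ is a unit. By (K3),
$\kappa_g(t)=\kappa_g(\si t)=\chi(\si)\kappa_g(t)$, so $\chi(\si)=1$. Now
$\kappa_\si(b)$ is defined, and it is a unit by the choice of $b$.
\end{proof}

\begin{thm}\label{thm1}
In the setting of \ref{setting}, if the prime $p$ divides both $\#G$ and
$\#G(F)$, then $p\neq\ch(F)$ and $\mu_{p^\infty}\subset F(\zeta_p)$.
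\end{thm}

\begin{proof}
Both $N$ and $\Gamma$ have non-trivial $p$-elements. By Lemma \ref{pair},
$p\neq\ch(F)$ and $\chi$ is trivial on a Sylow $p$-subgroup of $\Gamma$. So
$\chi(\Gamma)\simeq\gal(F(\mu_{p^\infty})/F)$ has order prime to $p$. Its
subgroup $\gal(F(\mu_{p^\infty})/F(\zeta_p))$ embeds in the pro-$p$ group
$1+p\Zp$, and is therefore trivial.
\end{proof}

\begin{lem}\label{key}
Keep the hypotheses and notation of Lemma \ref{pair}, assume that $F$ is PAC,
and put $u=\kappa_g$. If $x,y\in K^\times$ and $u(x)\neq u(y)$, then
$x+y\neq0$ and $u(x+y)\in\{u(x),u(y)\}$.
\end{lem}

\begin{proof}
We have $x+y\neq0$ because $u(-1)=0$. Dividing by $x+y$, we may assume that
$x+y=1$, and we must show that $u(x)u(y)=0$. Since $g$ fixes $F_0^s$, $u$
vanishes on $k^\times$. As $u(x)\neq u(y)$, it follows that $x,y\notin k$.

Let $\tau$ be either $\si$ or $g\si$, and put $w=\kappa_\tau$. We will prove
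that
\begin{equation}\label{goal}
u(x)\,u(y)\,\bigl(w(x)-w(y)\bigr)=0 .
\end{equation}
This suffices. Indeed, $\kappa_{g\si}-\kappa_\si=u$ on $K^\times$ by (K2), so
the difference of the two instances of \eqref{goal} is
$u(x)u(y)(u(x)-u(y))=0$, and $\Zp$ is a domain. Fix a power $n$ of $p$, and
write $\equiv$ for congruence modulo $n$. It is enough to prove \eqref{goal}
modulo $n$.

\medskip\noindent
{\bf Claim.} {\em If $z\in K\setminus\{0,1\}$ and $w(z)\equiv0$, then
$u(z)\,w(1-z)\equiv0$.}

\smallskip\noindent
The $n$ roots $\xi$ of $X^n-z$ lie in $\fix(\tau)$, and
$1-z=\prod_\xi(1-\xi)$. So $w(1-z)=\sum_\xi w(1-\xi)$. Now $g$ multiplies each
$\xi$ by $\zeta_n^{u(z)}$. Its orbits on these roots thus all have the same
length $m$, and $m\,u(z)\equiv0$. By (K3), $w(1-\xi)$ is constant on each
orbit. Hence $w(1-z)\in m\Zp$, which proves the Claim.

\medskip
Since $w(b)=\kappa_\si(b)$ is a unit, there are integers $i,j$ with
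$w(b^i)\equiv w(x)$ and $w(b^j)\equiv w(y)$. The Fermat curve
\[
b^iX^n+b^jY^n=1,\qquad XY\neq0,
\]
is absolutely irreducible, because $p\neq\ch(F)$. The field $F_0\prec F$ is
PAC, and hence so is $k$, by Fact 3. So the curve has a $k$-rational point, and
the two summands are elements $c,d\in k^\times$ with
\[
c+d=1,\qquad w(c)\equiv w(x),\qquad w(d)\equiv w(y).
\]
Put $e=c-x=y-d$, which is non-zero since $x\notin k$. Apply the Claim to
$z=x/c$ and to $z=y/d$. We have $1-x/c=e/c$, $1-y/d=-e/d$ and $u(c)=u(d)=0$, so
\[
u(x)\bigl(w(e)-w(x)\bigr)\equiv0,\qquad
u(y)\bigl(w(e)-w(y)\bigr)\equiv0 .
\]
Multiply the first congruence by $u(y)$ and the second by $u(x)$, and subtract.
The result is \eqref{goal} modulo $n$.
\end{proof}

\begin{thm}\label{thm2}
In the setting of \ref{setting}, suppose that $F$ is pseudo-finite, or more
generally that $F$ is PAC and every prime divisor of $\#G$ divides $\#G(F)$.
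Then $G$ is abelian, and each prime $p$ dividing $\#G$ satisfies $p\neq\ch(F)$
and $\mu_{p^\infty}\subset F$.
\end{thm}

\begin{proof}
Let $p$ divide $\#G$, and let $g$ be any non-trivial $p$-element of
$N\simeq G$. By hypothesis, $\Gamma\simeq G(F)$ has a non-trivial $p$-element
$\si$. Lemma \ref{pair} gives $p\neq\ch(F)$. Let $K$, $t$ and $u=\kappa_g$ be
as in Lemmas \ref{pair} and \ref{key}.

We first show that $u(a)\neq0$ for some $a\in A^\times$. By Lemma \ref{key} and
induction, a non-empty sum of elements of $K^\times$ with pairwise distinct
$u$-values is non-zero, and has the $u$-value of one of its terms. But $t$ is
algebraic over $A$, so there is a relation $\sum_i a_it^i=0$ with $a_i\in A$
not all zero. If $u$ vanished on $A^\times$, its non-zero terms would have the
pairwise distinct values $i\,u(t)$, which is impossible. Fix $a\in A^\times$
with $\kappa_g(a)\neq0$.

Every $\gamma\in\Gamma$ fixes $a$ and commutes with $g$. By (K3),
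$\kappa_g(a)=\chi(\gamma)\kappa_g(a)$, so $\chi(\gamma)=1$. Hence
$\mu_{p^\infty}\subset B\subseteq F$.

By (K2), $h\mapsto\kappa_h(a)$ is a continuous homomorphism $N\to\Zp$. It does
not vanish at $g$, so $g$ is not in the closed commutator subgroup $N'$ of $N$.
Thus $N'$ has no non-trivial $p$-element, for any prime $p$ dividing $\#N$. By
Fact 1, $N'=1$.
\end{proof}

A group is {\em geometrically represented} in a complete theory if it is
isomorphic to some $\aut(C/D)$, where $M_0\subseteq D\subseteq C\subseteq M$
and $M_0\prec M$ are models of the theory.

\begin{cor}
Every finite group $H$ geometrically represented in the theory of a
pseudo-finite field $F$ is abelian. If a prime $p$ divides $\#H$, then
$p\neq\ch(F)$ and $\mu_{p^\infty}\subset F$.
\end{cor}

\begin{proof}
Let $H=\aut(C/D)$ as above. Then $H$ acts faithfully on the field $\dcl(C)$ by
elementary maps. Its fixed field $A$ is definably closed and contains $M_0$,
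and $H=\gal(\dcl(C)/A)$ is a quotient of $\gal(\acl(A)/A)$. Apply Theorem
\ref{thm2} to $M$, which is elementarily equivalent to $F$.
\end{proof}

\section{Further comments}

\begin{para}\label{sources}{\bf Comment 1: sources of the ideas.}
Obtaining roots of unity from two commuting automorphisms, through Kummer and
Artin--Schreier theory, is the method of \cite[Lemma 2 and Theorem 5]{BH}.
Lemma \ref{pair} adapts it. The computation in characteristic $p$ spells out a
case of the classical fact that the absolute Galois group then has
$p$-cohomological dimension at most $1$.

The Claim in Lemma \ref{key} is a special case, modulo $n$, of the relation
$u(z)w(1-z)=w(z)u(1-z)$. This relation underlies the theory of commuting pairs
of Bogomolov and Tschinkel \cite{BT} and of C-pairs of Topaz \cite{T}, which is
closely related to Ware's rigid elements \cite{W}. Those theories show, by a
considerably longer analysis, that some linear combination of $u$ and $w$ comes
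from a valuation. The conclusion of Lemma \ref{key} is a weak form of this
property for $u$ itself, and the minimal polynomial step is the usual proof
that a valuation trivial on a field is trivial on its algebraic extensions.

What we have not seen elsewhere is the derivation of Lemma \ref{key} by
comparing $x+y=1$ with a solution of $c+d=1$ in a PAC subfield, and the
observation that this weak property is enough for Theorem \ref{thm2}.
\end{para}

\begin{para}{\bf Comment 2: the hypotheses.}
The PAC property is used once, to find a point on the Fermat curve. This step
fails over $\mathbb C((s))$, where $sX^n+s^2Y^n=1$ has no solution for
$n\geq3$. That is the base field in the example of \cite[2.5]{BC}, up to
replacing $\mathbb C$ by $\mathbb Q^{alg}$, and there $G$ can be non-abelian.

The proof of Theorem \ref{thm2} treats one prime at a time. So for any bounded
PAC field $F$, with no assumption on the divisors of $\#G$, it shows that the
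closed commutator subgroup of $G$ has order prime to $\#G(F)$. By
\cite[2.6]{BC}, $G$ need not be abelian in this generality.
\end{para}

\end{document}
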